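# Well-posedness of the generalized SQG vortex-wave system without the plateau hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a point vortex coupled to an active scalar through the kernel $x^\perp/|x|^{2+\beta}$. Strong solutions and uniqueness were previously known when the scalar is constant near the vortex. For $0<\beta<1$, the whole range between the Euler and SQG equations, we prove local well-posedness for every $C^4_c$ datum and every position of the vortex. For SQG itself ($\beta=1$) we prove the same if the vortex starts at a critical point of the scalar. The gradient of the solution may become unbounded instantly.

## 1. Introduction and main results

The generalized surface quasi-geostrophic equations are
$$\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\frac{x^\perp}{|x|^{p}}*\omega,\qquad p:=2+\beta .$$
Up to constants, $\beta=0$ gives the 2D Euler equations and $\beta=1$ the SQG equation. Throughout, $0<\beta\le1$, and integrals are principal values when $\beta=1$.

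If $\omega=w+\delta_{X(t)}$ and the vortex does not act on itself, one obtains the *vortex-wave system*
$$\partial_tw+\Big(v+\frac{(x-X)^\perp}{|x-X|^{p}}\Big)\cdot\nabla w=0,\qquad v=\frac{x^\perp}{|x|^p}*w,\qquad \dot X=v(t,X).\tag{1.1}$$
Any other nonzero vortex strength reduces to this case by scaling and reflection.

Cobb, Donati and Godard-Cadillac [5] proved local existence and uniqueness of $H^4$ solutions under the *plateau hypothesis* that $w_0$ is constant near $X(0)$. For $\beta<1$ they also constructed global weak solutions without this hypothesis, but without uniqueness.

The hypothesis hides a real obstruction. At distance $r$, the vortex turns the fluid with angular velocity $r^{-p}$. It therefore winds a linear function $r\cos\varphi$ into $r\cos(\varphi-tr^{-p})$, whose gradient has size $tr^{-p}$ and is not even locally integrable. We show that (1.1) is well posed nonetheless.

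### 1.1 Main result

Center the solution at the vortex:
$$\theta(t,x):=w(t,X(t)+x)-w_0(X(0)).$$
Write $x=e^{s+i\varphi}$ and $r=e^s$, and regard $\theta(t)$ as a function on the cylinder $\mathbb R\times\mathbb T$ with measure $ds\,d\varphi$. Set
$$\Omega=e^{-ps},\quad \tau=t\Omega,\quad m=\frac1{1+\tau},\qquad S=\partial_s+pt\partial_t,\quad R=\partial_\varphi,\quad N=m\partial_s .$$
The fields $S$ and $R$ generate the scaling and rotation symmetries of the vortex. Since $S\tau=0$, the three fields commute. We write $Z^a=S^{a_1}R^{a_2}N^{a_3}$.

Fix $\alpha>\beta$, and put
$$\gamma=\tfrac13\min(\alpha-\beta,\beta),\qquad W=\min(e^{\alpha s},1),\qquad V=e^{\beta s-2\gamma|s|},$$
so that $W\le e^{-\gamma|s|}V$. Let $\|g\|_{\rm ul}=\sup_{j\in\mathbb Z}\|g\|_{L^2(|s-j|\le1)}$ and $\|g\|_V=\|g/V\|_{\rm ul}$. Our energy functional is
$$E_T(\theta)=\sum_{|a|\le2}\sup_{t\le T}\|Z^a\theta/W\|_{L^\infty}+\sum_{|a|\le4}\sup_{t\le T}\|Z^a\theta\|_V .$$

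A *solution on $[0,T]$* is a pair $(w,X)$ with $X\in C^1$, $w$ continuous and compactly supported, and $E_T(\theta)<\infty$, which satisfies (1.1). The transport equation is understood in distributions away from the vortex. Smooth compactly supported solutions with a plateau are solutions in this sense.

**Theorem 1.1.** *Let $0<\beta\le1$, $\alpha>\beta$ and $K_0\ge1$. Let $w_0$ be compactly supported and $C^4$ away from $X(0)$, with*
$$[\theta_0]:=\sum_{k\le4}\sup_{x\ne0}\frac{|x|^k|\nabla^k\theta_0(x)|}{\min(|x|^\alpha,1)}\le K_0 .$$
*There is $T=T(\alpha,\beta,K_0)>0$ such that (1.1) has exactly one solution on $[0,T]$ with these data. The solutions for two such data satisfy*
$$\sup_{t\le T}\|\theta^1(t)-\theta^2(t)\|_V\le C(\alpha,\beta)\,\|\theta_0^1-\theta_0^2\|_V .$$

Taking $\alpha=1$ and $\alpha=2$ respectively gives the following.

**Corollary 1.2.** *The system (1.1) is locally well posed in this sense*

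1. *for $0<\beta<1$, for all $w_0\in C_c^4(\mathbb R^2)$ and all $X(0)\in\mathbb R^2$;*
2. *for $\beta=1$, for all $w_0\in C^4_c(\mathbb R^2)$ with $\nabla w_0(X(0))=0$.*

By the stability estimate, our solution is the limit of the classical solutions obtained by flattening $w_0$ near the vortex. Section 3.4 shows that the gradient does reach the size $tr^{-p}$.

For the Euler equations, the vortex-wave system goes back to Marchioro and Pulvirenti [12], and uniqueness with a plateau was proved in [15, 11]. Meyer [13] recently replaced the plateau by the condition $|w_0(x)-w_0(X(0))|=O(|x-X(0)|^\alpha)$ with $\alpha>2$. In that setting the conserved $L^\infty$ bound provides all the regularity that is needed. For $\beta>0$ a bounded scalar only generates a Hölder velocity at best, so we must also propagate derivatives through the winding. A related problem for SQG, with a moving rigid region carrying a constant scalar, is studied in [6].

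### 1.2 Idea of the proof

Our starting point is the key idea of Meyer [13], see also [14]. Radial displacements must be measured on a much finer scale than angular ones. The strain at the vortex is too large for such a metric, but it disappears if $|x|$ is replaced by a *modulated distance* built from the stream function. Two solutions are then compared, each in its own modulated distance.

Here the anisotropic metric is encoded by $R$ and $N$. We modulate only by the part of the stream function generated farther out, which is smooth. This reduces the radial velocity from $O(1)$ to $O(m)$, exactly compensating $\partial_s\theta=O(W/m)$. In [13] the time derivative of the stream function is controlled by flatness of the datum. We control it through $pt\partial_t=S-\partial_s$, in the spirit of the vector field method [10]. This costs one derivative.

At top order, and for differences, one dangerous term therefore remains. On an annulus it has the form $\Omega\,r^{\alpha-\beta}\,a\,\partial_\varphi|\nabla|^{\beta-2}g$, where $g$ is the unknown and $a$ is bounded and almost transported. The shear gives a gain of almost $\Omega^{-1/2}$ in $L^2_t$ for $|\partial_\varphi|^{1/2}|\nabla|^{-1/2}g$. Used once on $g$ and once by duality, it cancels $\Omega$ up to logarithms. The factor $r^{\alpha-\beta}$ absorbs these.

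This last step follows the scheme of Kato's smooth perturbations [9], and resembles the averaging estimate of Han-Kwan and Rousset [7]. Our multiplier is of the type used as a ghost weight [1], in inviscid damping [16], and in averaging lemmas [8].

#### 1.2.1 What remains open

We do not prove uniqueness among all bounded weak solutions. We also do not treat $\beta>1$, or SQG with $\nabla w_0(X(0))\neq0$. In the latter case $\alpha=\beta$, and nothing is left to absorb the logarithms.

### 1.3 Structure of the paper

Section 2 introduces the modulated distance. Section 3 states three lemmas and deduces Theorem 1.1 from them. Section 4 proves the lemmas, using two classical estimates recalled in the appendix.

## 2. Preparations and definition of the modulated distance

### 2.1 Notation

From now on $\theta$ is a solution on $[0,T]$, with $T\le1$ and $E_T(\theta)\le M$. Constants denoted $C_0$ depend only on $\alpha,\beta$. Constants in $\lesssim$ and $O(\cdot)$ may also depend on $M$. We write $\|\cdot\|$ for the $L^2$ norm on the cylinder, $\partial^\nu$ for derivatives in $(s,\varphi)$, and $\langle j\rangle=(1+j^2)^{1/2}$.

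For $k\in\{3,4\}$ and a weight $\varpi(s)$, which is omitted when it equals $1$, let
$$\|F\|_{k,\varpi}=\sum_{|a|\le2}\sup_t\|Z^aF/\varpi\|_{L^\infty}+\sum_{|a|\le k}\sup_t\|Z^aF/\varpi\|_{\rm ul}.$$
In Leibniz' rule one factor carries at most two derivatives. Hence $\|FG\|_{k,\varpi}\lesssim\|F\|_k\|G\|_{k,\varpi}$.

We call $F$ *tame* if $|\partial^\nu Z^aF|\lesssim_\nu1$ for $|a|\le4$ and all $\nu$. Note that $\partial^\nu Z^am=O(m)$.

### 2.2 Preliminaries

Let $G(x)=-|x|^{-\beta}/\beta$. The field $v(t,X+x)-v(t,X)$ has the stream function
$$\psi(x)=\int_{\mathbb R^2}\big(G(x-x')-G(x')+x\cdot\nabla G(x')\big)\theta(x')\,dx'.$$
Subtracting a constant from $w$ has no effect here, because the indicator of a ball of radius $\varrho\to\infty$ generates a velocity $O(\varrho^{-\beta})$ on compact sets.

Put $f=e^{-\beta s}\theta$ and $\Phi=\psi/r^2$. Then $\Phi=K*f$ is a convolution on the cylinder, with
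$$K(s,\varphi)=-\frac{|1-\zeta|^{-\beta}-1-\beta\operatorname{Re}\zeta}{\beta|\zeta|^2},\qquad\zeta=e^{s+i\varphi}.$$
The transport equation becomes
$$D\theta=0,\qquad D=\partial_t+(\Omega+b)\partial_\varphi+c\,\partial_s,\qquad b=(\partial_s+2)\Phi,\quad c=-R\Phi.\tag{2.1}$$
Since $Rb+(\partial_s+2)c=0$, the flow of $D$ preserves $e^{2s}ds\,d\varphi$, and
$$\partial_tf+R\big((\Omega+b)f\big)+(\partial_s+p)(cf)=0.\tag{2.2}$$

Using a smooth partition of unity in $s$, split $K=K^o+K^n+K^i$ with supports in $\{s\le-1\}$, $\{|s|\le2\}$ and $\{s\ge1\}$. The corresponding parts $\Phi^o,\Phi^n,\Phi^i$ come from outer, nearby and inner sources.

The kernels $K^o$ and $K^i$ are bounded together with all their derivatives. The fields $S,R$ commute with convolutions, and $\|f\|_{4,e^{-2\gamma|s|}}\lesssim1$. Therefore $\Phi^o$ and $\Phi^i$ are tame.

The kernel $K^n$ is smooth except at the origin. There it is a smooth multiple of $(s^2+\varphi^2)^{-\beta/2}$ plus a smooth function. Convolution with $K^n$ is thus a pseudodifferential operator of order $\beta-2\le-1$.

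### 2.3 Definition of the modulated distance

We define the logarithm of the modulated distance by
$$\ell=s+h,\qquad h=tm\,\Phi^o .$$
To compare with [13], write the total stream function $G+\psi$ as $-\mathsf d^{-\beta}/\beta$. Then $\log\mathsf d=s+\Phi/\Omega+\dots$, while $tm\approx1/\Omega$ for $\tau\gg1$.

We work on time intervals $I$ on which
$$|h|+|\partial_sh|\le\tfrac12.\tag{H}$$
Since $\Phi^o$ is tame, this holds on $[0,T]$ if $T$ is small depending on $M$. Under (H), $(t,\ell,\varphi)$ are coordinates, and in them
$$D=\partial_t+(e^{-p\ell}+B)\partial_\varphi+\Gamma\partial_\ell,\qquad B=b+\Omega(1-e^{-ph}),\quad\Gamma=c+Dh.\tag{2.3}$$

We have $\tau m=1-m$ and $D(tm)=m\big(m+ptc(1-m)\big)$. The outer part $-R\Phi^o$ of $c$ combines with the term $tm\Omega R\Phi^o$ of $Dh$ to give $-mR\Phi^o$. This is the cancellation for which $\ell$ is designed. Computing $\partial_t\Phi^o$ from (2.2), we get
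$$\Gamma=\mathcal L\theta+m\Gamma_1,\tag{2.4}$$
where
$$\mathcal Lg=-(K^n+K^i)*R(e^{-\beta s}g)-m\,K^o*\big(\tau R(e^{-\beta s}g)\big),$$
$$\Gamma_1=-R\Phi^o+\big(m+ptc(1-m)\big)\Phi^o+t(bR+c\partial_s)\Phi^o-tK^o*\big(R(bf)+(\partial_s+p)(cf)\big).$$
The linear operator $\mathcal L$ does not depend on the solution. It satisfies $R\mathcal L=\mathcal LR$ and $S\mathcal L=\mathcal L(S-\beta)$. For sources at $s'$ we will use that
$$m(s')\le m(s)\ \text{ if }s'\le s,\qquad m(s)\tau(s')\le1\ \text{ if }s'\ge s.\tag{2.5}$$

### 2.4 The modulated vector fields

Let $\tilde S=\partial_\ell+pt\partial_t$ and $\tilde R=\partial_\varphi$, both taken in the coordinates $(t,\ell,\varphi)$. Put $\tilde Z^a=\tilde S^{a_1}\tilde R^{a_2}$. For $Z\in\{S,R\}$,
$$\tilde Z=Z-\frac{Zh}{m(1+\partial_sh)}N,\qquad \partial_\ell=\frac{N}{m(1+\partial_sh)}.$$
Here $Zh/m=Z(t\Phi^o)$. As $\Phi^o$ is tame, it follows that for $|a|\le4$,
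$$\tilde Z^a=Z^a+\sum_{|a'|<|a|}q_{a,a'}NZ^{a'},\qquad|\partial^\nu q_{a,a'}|\lesssim_\nu t.\tag{2.6}$$

## 3. Proof of Theorem 1.1

### 3.1 A priori bounds on the coefficients and the linear equation

The following three lemmas are proved in Section 4.

**Lemma 3.1.** *For $|\nu|\le1$ we have $\|\partial^\nu\Phi^n\|_{4,e^{-\gamma|s|}}\lesssim1$. Moreover*
$$\|b\|_4+\|c\|_4+\|B\|_4+\|\Gamma_1\|_4+\|\Gamma/m\|_3\lesssim1,\qquad|\partial_sB|\lesssim1+(1+\Omega)e^{-\gamma|s|}.$$

Only three derivatives of $\Gamma/m$ are controlled. The next lemma isolates the obstruction to a fourth.

**Lemma 3.2.** *(a) At each time, for all functions $q,F$ on the cylinder,*
$$\|m^{-1}\mathcal L(qNF)\|_{\rm ul}\lesssim\|q\|_{C^2}\big(\|F\|_V+\|RF\|_V\big).$$
*(b) Under (H), for $|a|=4$ we have $\|m^{-1}(\tilde Z^a\Gamma-\mathcal L\tilde Z^a\theta)\|_{\rm ul}\lesssim1$.*

**Lemma 3.3.** *Assume (H) on $I=[t_0,t_1]$, and let $|A|+|DA|\lesssim(1+\Omega)W$. Suppose that $\|g/W\|_{\rm ul}$ and $\|Dg/W\|_{\rm ul}$ are bounded on $I$, and that*
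$$Dg+A\,\mathcal Lg=F .$$
*If $|I|$ is small, depending only on $\alpha,\beta,M$ and the constant in the bound for $A$, then*
$$\sup_I\|g\|_V\le C_0\Big(\|g(t_0)\|_V+\int_I\|F\|_V\,dt\Big).$$

The function $A=\partial_\ell\theta$ is admissible. Indeed, $|\partial_\ell\theta|\lesssim W/m$, and Lemma 3.1 gives $|\partial_\ell\Gamma|\lesssim1$. Hence
$$|D\partial_\ell\theta|=\big|(pe^{-p\ell}-\partial_\ell B)\tilde R\theta-\partial_\ell\Gamma\,\partial_\ell\theta\big|\lesssim(1+\Omega)W.\tag{3.1}$$

### 3.2 Bound on $E_T$

Suppose that $\theta$ is smooth and vanishes for small $r$. We claim that if $T$ is small depending on $M$, then
$$E_T(\theta)\le C_0[\theta_0]+O(T).\tag{3.2}$$
We may assume that (H) holds on $[0,T]$, and that $s$ changes by at most $1$ along trajectories.

The fields $\tilde S,\tilde R$ commute with $t\partial_t+te^{-p\ell}\partial_\varphi$. Applying $\tilde Z^a$ to $tD\theta=0$ gives
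$$D\tilde Z^a\theta=-\frac1t\sum_{0\ne a'\le a}\binom a{a'}\Big(\tilde Z^{a'}(tB)\,\tilde R\tilde Z^{a-a'}\theta+\tilde Z^{a'}(t\Gamma)\,\partial_\ell\tilde Z^{a-a'}\theta\Big).\tag{3.3}$$
The factor $1/t$ cancels, because $\tilde St=pt$. We estimate the right side by (2.6) and Lemma 3.1, pairing the factor $m$ in $\Gamma$ with $\partial_\ell$.

For $|a|\le2$ the right side is $O(W)$. Integration along trajectories yields $|\tilde Z^a\theta|\le(C_0[\theta_0]+O(T))W$.

For $|a|\in\{3,4\}$, one factor in each product has at most two derivatives. So every term is $O(1)$ in $\|\cdot\|_V$, except $(\tilde Z^a\Gamma)\partial_\ell\theta$ when $|a|=4$. In that case Lemma 3.2(b) shows that $g=\tilde Z^a\theta$ satisfies
$$Dg+(\partial_\ell\theta)\mathcal Lg=F,\qquad\|F\|_V\lesssim1 .$$
The function $g$ has compact support on the cylinder. Lemma 3.3, with $A=0$ if $|a|=3$, now gives $\|\tilde Z^a\theta\|_V\le C_0[\theta_0]+O(T)$.

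By (2.6), the same bounds hold for $S^{a_1}R^{a_2}\theta$. To recover $N$, we use the identity
$$N\theta=mS\theta+p(1-m)R\theta+pt\,(mb\,R\theta+c\,N\theta),\tag{3.4}$$
which follows from (2.1). Apply $Z^{a}$ with $|a|\le3$. The last term contributes $O(T)$ to the norms in $E_T$. The other two have coefficients bounded by $C_0$, and contain fewer copies of $N$ than the left side. Induction on the number of copies proves (3.2).

### 3.3 The difference of two solutions

Let $\theta^1,\theta^2$ be solutions with $E_T(\theta^2)\le M$ and $E_T(\theta^1)\le M'$, both satisfying (H) on $I=[t_0,t_1]$. In this subsection implicit constants may also depend on $M'$. Set $\delta(t)=\|\theta^1-\theta^2\|_V$. We claim that
$$\sup_I\delta\le C_0\,\delta(t_0)\tag{3.5}$$
if $T$ is small depending on $M$, and $|I|$ is small depending on $M$ and $M'$.

**Comparison at equal modulated distance.** Write $\theta^k=\Theta^k(t,\ell^k,\varphi)$, and define $d(t,s,\varphi)$ by
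$$\ell^2(t,s+d,\varphi)=\ell^1(t,s,\varphi).$$
By (H), $|d|\le2|h^1-h^2|\le\min(2,C_0tm\delta)$ and $1+\partial_sd\in[\frac13,3]$. Implicit differentiation gives $|\partial^\nu d|\lesssim_\nu tm\delta$.

For $u\in[0,1]$ let $\vartheta_u(t,s,\varphi)=\theta^2(t,s+ud,\varphi)$, and put
$$g=\theta^1-\vartheta_1=(\Theta^1-\Theta^2)(t,\ell^1,\varphi).$$
Then $|\vartheta_1-\theta^2|\le C_0Mt\delta W$. If $T$ is small depending only on $M$, this implies
$$\delta/2\le\|g\|_V\le2\delta .$$
We also have
$$\vartheta_1-\theta^2=\int_0^1q_uN\vartheta_u\,du,\qquad q_u=\frac{d}{m(1+u\partial_sd)},$$
where $\|q_u\|_{C^2}\lesssim\delta$ and $|\vartheta_u|+|R\vartheta_u|\lesssim W$. By Lemma 3.2(a),
$$\|m^{-1}\mathcal L(\theta^1-\theta^2-g)\|_{\rm ul}\lesssim\delta.\tag{3.6}$$

**The equation for $g$.** Subtracting the two equations in the form (2.3) gives
$$D^1g=-\big(B^1(s)-B^2(s+d)\big)\partial_\varphi\Theta^2-\big(\Gamma^1(s)-\Gamma^2(s+d)\big)\partial_\ell\Theta^2,$$
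with $\Theta^2$ evaluated at $(t,\ell^1,\varphi)$. In particular $|g|+|D^1g|\lesssim W$.

By Lemma 3.1, replacing $s+d$ by $s$ changes $B^2$ by $O(\delta)$ and $\Gamma^2$ by $O(m\delta)$. Convolution with $\nabla K^n$ is bounded on $L^2$, so the formulas for $B$ and $\Gamma_1$ give
$$\|B^1-B^2\|_{\rm ul}+\|\Gamma_1^1-\Gamma_1^2\|_{\rm ul}\lesssim\delta .$$
Together with (2.4) and (3.6), this shows that
$$D^1g+A\mathcal Lg=F,\qquad A=(\partial_\ell\Theta^2)(t,\ell^1,\varphi),\qquad\|F\|_V\lesssim\delta .$$

In the coordinates $(t,\ell,\varphi)$ we have $D^1-D^2=O(1)\partial_\varphi+O(m)\partial_\ell$. So (3.1) and the pointwise bounds on two derivatives of $\theta^2$ give $|A|+|D^1A|\lesssim(1+\Omega)W$. Lemma 3.3 yields
$$\sup_I\delta\le C_0\delta(t_0)+O(|I|)\sup_I\delta,$$
which proves (3.5).

### 3.4 Conclusion

**Existence and stability.** Cut $\theta_0$ off for $s\le-n$ and mollify it on the cylinder. This gives smooth data $\theta_0^{(n)}$ which vanish on balls $B_{\varepsilon_n}$ and equal $-w_0(X(0))$ outside a fixed ball. They satisfy $[\theta_0^{(n)}]\le C_0K_0$ and $\|\theta_0^{(n)}-\theta_0\|_V\to0$.

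Replace $\Omega$ on $B_{\varepsilon_n/10}$ so that it becomes smooth and radial. Equation (2.1) is then the generalized SQG equation with an additional smooth divergence-free drift and a spatially constant drift. The usual energy method gives a smooth solution $\theta^{(n)}$, which persists while $\theta^{(n)}+w_0(X(0))$ is bounded in $H^4(\mathbb R^2)$.

Choose $M$ as a large multiple of $K_0$, and then $T$ small. Suppose that up to some time $t\le T$ we have $E_t(\theta^{(n)})\le M$ and $\theta^{(n)}=0$ on $B_{\varepsilon_n/5}$. Then the change of $\Omega$ has no effect. By (3.2), $E_t\le M/2$. Since $|c|\lesssim1$, the solution vanishes on $B_{\varepsilon_n/3}$.

Now $E_t$ is continuous in $t$, and for fixed $n$ it controls the $H^4$ norm. Hence $\theta^{(n)}$ exists on $[0,T]$ with $E_T\le M$. We decrease $T$ so that (H) holds with $\frac14$ in place of $\frac12$, and so that (3.5) applies with $M'=M$ and $I=[0,T]$.

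By (3.5), $\theta^{(n)}$ converges in $\|\cdot\|_V$, uniformly in $t$. The limit $\theta$ satisfies (2.2) and $E_T(\theta)\le M$. By the equation it is locally Lipschitz in $(t,x)$ for $x\ne0$, and $|\theta|\le MW$. The functions
$$X(t)=X(0)+\int_0^t\Big(\frac{x^\perp}{|x|^p}*\big(\theta(t')+w_0(X(0))\big)\Big)(0)\,dt',\qquad w(t,x)=w_0(X(0))+\theta(t,x-X(t))$$
form a solution. The stability estimate is (3.5).

**Uniqueness.** Let $\theta^2$ be this solution, and let $\theta^1$ be any solution with the same data. Let $t_0$ be maximal such that they agree on $[0,t_0]$, and suppose $t_0<T$.

By dominated convergence, $f^1$ is continuous in time with values in $L^1$. Since $h^1(t_0)=h^2(t_0)$, condition (H) holds for $\theta^1$ on some interval $[t_0,t_1]$. For $t_1$ close to $t_0$, (3.5) contradicts maximality. Thus $\theta^1=\theta^2$, and $\theta$ determines $X$ by the formula above. ∎

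**Remark.** Let $\beta<1=\alpha$, $w_0\in C_c^4$ and $\nabla w_0(X(0))\ne0$. By (3.3), $\tilde R\theta$ changes by $O(tr)$ along trajectories. So for small fixed $t>0$ there are points arbitrarily close to the vortex with $|R\theta|\gtrsim r$. By (3.4), $N\theta=pR\theta+O((m+t)r)$. Hence $|\nabla w|\gtrsim tr^{-p}$ at those points.

## 4. Proof of Lemmas 3.1–3.3

### 4.1 Proof of Lemma 3.1

Let $LF$ denote either $\partial^\nu K^n*F$ or $m^{-1}\partial^\nu K^n*(mF)$, where $|\nu|\le1$. We first show that
$$\|LF\|_{4,e^{-\gamma|s|}}\lesssim\|F\|_{4,e^{-2\gamma|s|}},\tag{4.1}$$
and that for $\nu=0$ the right side also bounds $\sup|Z^aLF|$ for $|a|=3$.

Normalize the right side to be $1$. The fields $S,R$ commute with $L$. After moving them onto $F$, fix $t$ and a strip $|s-j|\le1$, and cut $F$ off outside $|s-j|\le4$. There, powers of $N$ are equivalent to powers of $m_j\partial_s$, where $m_j=m(t,j)$. These commute with convolution. The factors $(m/m_j)^{\pm1}$ have bounded derivatives.

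The $L^2$ bounds now follow because $L$ has order at most $0$. For the pointwise bounds, let $g$ be a localized derivative of $F$ of order at most $2$. Then
$$\|g\|_{L^\infty}+m_j^{2}\|g\|_{H^2}\lesssim e^{-2\gamma|j|}.$$
A derivative of order $3$ satisfies $\|g\|+m_j\|g\|_{H^1}\lesssim e^{-2\gamma|j|}$. Apply Lemma A.1 with $\Lambda=2m_j^{-2}$. The loss is $\log\Lambda\lesssim\langle j\rangle\lesssim e^{\gamma|j|}$, which proves both assertions.

Taking $F=f$ gives the bound on $\Phi^n$, and hence those on $b$, $c$ and $\Gamma_1$. Since $\Omega h=(1-m)\Phi^o$, the function $B-(\partial_s+2)\Phi^n$ is tame. This gives both bounds on $B$, because $\partial_s=N/m$ and $1/m\le1+\Omega$.

By (2.4), it remains to bound $\|\mathcal L\theta/m\|_3$. Inserting $pt\partial_t=S-\partial_s$ into (2.2) gives
$$\tau Rf=-\tfrac1pSf-R(tbf)+\partial_s\big(\tfrac1pf-tcf\big)-ptcf .$$
Thus both $\tau Rf$ and $Rf/m=Rf+\tau Rf$ have the form
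$$-\tfrac1pSf+\sum_{|\nu|\le1}\partial^\nu f_\nu,\qquad\|f_\nu\|_{4,e^{-2\gamma|s|}}\lesssim1 .$$
Insert this into
$$-\mathcal L\theta/m=m^{-1}(K^n+K^i)*\big(m\cdot Rf/m\big)+K^o*(\tau Rf).$$
Take $S$ outside and integrate $\partial^\nu$ by parts.

By (2.5), each term with $K^i$ or $K^o$ is a tame function or $S$ of a tame function. The terms with $K^n$ and $f_\nu$ are covered by (4.1). The remaining term is a multiple of $S\big(m^{-1}K^n*(mf)\big)$. It is bounded in $\|\cdot\|_3$ by (4.1) and the additional assertion for $\nu=0$. ∎

### 4.2 Proof of Lemma 3.2

(a) Write $qNF=m\partial_s(qF)-m(\partial_sq)F$. In $\mathcal L$, let $R$ act on $qF$ and on $(\partial_sq)F$, and integrate $\partial_s$ by parts.

After division by $m$, the near part is an operator of order at most $0$. The inner and outer parts have bounded kernels, because $m(s')/m(s)\le1$ in the first and $\tau(s')m(s')\le1$ in the second. Since $e^{-\beta s}V=e^{-2\gamma|s|}$ is integrable, the estimate follows.

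(b) By (2.4),
$$\tilde Z^a\Gamma-\mathcal L\tilde Z^a\theta=\tilde Z^a(m\Gamma_1)+[Z^a,\mathcal L]\theta+(\tilde Z^a-Z^a)\mathcal L\theta-\mathcal L(\tilde Z^a-Z^a)\theta .$$
We divide by $m$ and bound the four terms in $\|\cdot\|_{\rm ul}$.

The first is controlled by $\|\Gamma_1\|_4$. The second is a constant-coefficient combination of $Z^{a'}\mathcal L\theta$ with $|a'|\le3$, so it is controlled by $\|\mathcal L\theta/m\|_3$.

For the third, (2.6) reduces us to bounding $\partial_sZ^{a'}\mathcal L\theta$ for $|a'|\le3$. By (2.5), $\mathcal L\theta+R\Phi^n$ is tame. The contribution of $R\Phi^n$ is controlled by $\|\partial_s\Phi^n\|_4$.

The fourth is bounded by (2.6) and part (a) with $F=Z^{a'}\theta$, $|a'|\le3$. ∎

### 4.3 A mixing estimate

Let $(\xi,k)\in\mathbb R\times\mathbb Z$ be the Fourier variables on the cylinder, and put
$$P=|\partial_\varphi|^{1/2}\langle\nabla\rangle^{-1/2},\qquad\lambda_j=1+e^{-pj}.$$
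Multiplication by a smooth compactly supported function of $s$ is bounded for the seminorm $\|P\cdot\|$. Indeed, it commutes with $R$ and is bounded on $H^{-1/2}$.

**Lemma 4.1.** *Assume (H) on $I$. If $g$ is supported in $|s-j|\le2$, then*
$$\lambda_j^{1/2}\|Pg\|_{L^2(I;L^2)}\lesssim\langle j\rangle\Big(\sup_I\|g\|+\int_I\|Dg\|\,dt\Big).$$

*Proof.* The claim is trivial for bounded $\lambda=\lambda_j$. So let $j$ be large and negative, in which case $\log\lambda\approx\langle j\rangle$. The flow is Lipschitz on the strip, so by Duhamel's formula and density we may take $g$ Lipschitz.

**Step 1: coordinates.** Use $\rho=e^{-p\ell}/\lambda$ as the radial variable. On the strip, the change of variables and its inverse have bounded derivatives, and $\|\partial_\varphi\rho\|_{C^1}\lesssim tm\lesssim1/\lambda$.

Composition with this map, followed by a radial cutoff, is therefore bounded for the norms $\|g\|$ and $\|\partial_\varphi g\|_{H^{-1}}+\lambda^{-1}\|g\|$. By interpolation it is bounded for $\|Pg\|+\lambda^{-1/2}\|g\|$. So it suffices to prove the lemma in the variables $(\rho,\varphi)$.

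In these variables
$$D=\partial_t+(\lambda\rho+B)\partial_\varphi+H\partial_\rho,\qquad H=-p\rho\Gamma .$$
Cut $B$ and $H$ off in $\rho$ away from the support of $g$. Lemma 3.1 gives
$$|\partial_\varphi B|+|\partial_\rho H|\lesssim1,\qquad|\partial_\varphi H|\lesssim\frac1{1+t\lambda},\qquad \kappa:=\sup|\partial_\rho B|\lesssim1+\lambda e^{-\gamma|j|}.\tag{4.2}$$

**Step 2: the multiplier.** Let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and set $\sigma(y)=\chi(y/\lambda)\operatorname{arsinh}y$. Let $Q$ be the self-adjoint multiplier with symbol $\sigma(\xi/k)$, taken to be $0$ for $k=0$.

The shear contributes $\lambda k\partial_\xi\hat g$ to $\partial_t\hat g$. It therefore contributes
$$-\lambda\sum_{k\neq0}\int\sigma'(\xi/k)|\hat g|^2\,d\xi$$
to $\frac d{dt}\langle Qg,g\rangle$. We have $\lambda\sigma'(y)\ge\lambda\langle y\rangle^{-1}-C_0\log\lambda$ and $\|Q\|\lesssim\log\lambda$. Integrating the other transport terms by parts gives
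$$\lambda\|Pg\|^2\le-\frac d{dt}\langle Qg,g\rangle+\big|\langle[Q,H]\partial_\rho g,g\rangle\big|+\big|\langle[Q,B]\partial_\varphi g,g\rangle\big|+O(\log\lambda)\|g\|\big(\|g\|+\|Dg\|\big).\tag{4.3}$$

**Step 3: the commutators.** A dyadic partition in $y$ gives $Q=\log\lambda\sum_\mu Q_\mu$, summed over dyadic $1\le\mu\lesssim\lambda$. Here $Q_\mu$ has symbol $\sigma_\mu(\xi/(\mu k))$, and the $\sigma_\mu$ are supported in $[-2,2]$ with uniformly bounded derivatives. Lemma A.2 and (4.2) give
$$\|[Q_\mu,H]\partial_\rho g\|\lesssim\Big(1+\frac\mu{1+t\lambda}\Big)\|g\|.\tag{4.4}$$

For $\mathcal T=[Q_\mu,B]\partial_\varphi$, split $g=g_1+g_2$ according to whether $|\xi|\le\mu|k|$ or not. On the first region the symbol of $P^2$ is $\gtrsim1/\mu$. So Lemma A.2 gives
$$\|\mathcal Tg_1\|\lesssim(1+\kappa/\mu)\|g_1\|\lesssim\|g\|+\kappa\|P^2g\|.$$
On the second region, $\partial_\varphi g_2=\partial_\rho g_3$ with $\hat g_3=(k/\xi)\hat g_2$. We have $\|g_3\|\lesssim\min(\|g\|/\mu,\|P^2g\|)$. So Lemma A.2 gives
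$$\|\mathcal Tg_2\|\lesssim(\mu+\kappa)\|g_3\|\lesssim\|g\|+\kappa\|P^2g\|.$$

Thus $\mathcal TJ^{-1}$ is bounded, where $J=1+\kappa P^2$. Since $\mathcal T^*=\mathcal T+[Q_\mu,\partial_\varphi B]$, the operator $J^{-1}\mathcal T$ is bounded too. Interpolation bounds $J^{-1/2}\mathcal TJ^{-1/2}$, so
$$|\langle\mathcal Tg,g\rangle|\lesssim\|g\|^2+\kappa\|Pg\|^2.\tag{4.5}$$

**Step 4: absorption.** Sum (4.4) and (4.5) over $\mu$, and integrate (4.3). Since $\int_0^1\lambda(1+t\lambda)^{-1}dt\lesssim\log\lambda$, we obtain
$$\lambda\int_I\|Pg\|^2\lesssim(\log\lambda)^2\Big(\sup_I\|g\|+\int_I\|Dg\|\Big)^2+\kappa(\log\lambda)^2\int_I\|Pg\|^2 .$$
By (4.2), $\kappa(\log\lambda)^2/\lambda\to0$ as $j\to-\infty$. The last term can therefore be absorbed. ∎

### 4.4 Proof of Lemma 3.3

Let $U(t,t')$ be the solution operator of $Dg=0$. Take a partition of unity in $s$ subordinate to the strips $|s-j|\le1$, and let $\chi_j$ be its transport by $U(t,t_0)$. For small $|I|$, $\chi_j$ is supported in $|s-j|\le2$. Let $\eta_j(s)=\eta(s-j)$ be a smooth cutoff equal to $1$ there. Set
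$$g_j=\chi_jg,\qquad a_j=\chi_jA/\lambda_j,\qquad Y=\sum_je^{-\beta j}\lambda_j^{1/2}\|Pg_j\|_{L^2(I;L^2)}.$$
Then $|a_j|+|Da_j|\lesssim W(j)$. By Lemma 4.1 and the hypothesis on $g$, $Y$ is finite.

#### 4.4.1 Factorization of $\mathcal L$

Each of $K^o,K^n,K^i$, localized between two strips, commutes with $R$ and maps $H^{-1/2}$ to $H^{1/2}$, uniformly in the strips. Consider sources in strip $l$ and targets in strip $j$.

For $K^n$ and $K^i$, only pairs with $\lambda_j\lesssim\lambda_l$ occur. For $K^o$, only pairs with $\lambda_l\lesssim\lambda_j$ occur, and the prefactor satisfies $\lambda_jm(s)\tau(s')\lesssim\lambda_l$.

Distributing $R$ equally between the two sides, we get for all test functions $u$
$$|\langle\lambda_j\eta_j\mathcal Lg_l,u\rangle|\lesssim(\lambda_j\lambda_l)^{1/2}e^{-\beta l}\|Pg_l\|\,\|Pu\|.$$
By duality, $\lambda_j\eta_j\mathcal Lg=\lambda_j^{1/2}PG_j$ with $\|G_j\|_{L^2(I;L^2)}\lesssim Y$. Hence
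$$Dg_j=\chi_jF-a_j\lambda_j^{1/2}PG_j.\tag{4.6}$$

#### 4.4.2 The retarded estimate

Define
$$\mathcal S_jG(t)=\int_{t_0}^tU(t,t')\big(a_j\lambda_j^{1/2}PG\big)(t')\,dt'.$$
We claim that
$$\sup_I\|\mathcal S_jG\|+\lambda_j^{1/2}\|P\mathcal S_jG\|_{L^2(I;L^2)}\lesssim\varepsilon_jW(j)\|G\|_{L^2(I;L^2)},\tag{4.7}$$
where
$$\varepsilon_j=\min\big(\langle j\rangle^3,\ (\lambda_j|I|)^{1/2}+\lambda_j|I|\big).$$
The second bound in the minimum follows from $\|P\|\le1$ and Cauchy–Schwarz.

For the first, let $I'\subset I$ be an interval, and put
$$z_{I'}=\int_{I'}U(t_0,t')\big(a_j\lambda_j^{1/2}PG\big)(t')\,dt'.$$
Pair $z_{I'}$ with a function $u$ in the invariant measure $e^{2(s-j)}ds\,d\varphi$. The result is
$$\int_{I'}\big\langle G,\ \lambda_j^{1/2}P\big(e^{2(s-j)}a_j\,U(t',t_0)u\big)\big\rangle\,dt'.$$
Since $D(a_jUu)=(Da_j)Uu$, Lemma 4.1 gives
$$\|z_{I'}\|\lesssim\langle j\rangle W(j)\|G\|_{L^2(I';L^2)}.$$
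This bounds the supremum in (4.7). A second application of Lemma 4.1 gives
$$\lambda_j^{1/2}\|PU(\cdot,t_0)z_{I'}\|_{L^2(I;L^2)}\lesssim\langle j\rangle^2W(j)\|G\|_{L^2(I';L^2)}.\tag{4.8}$$

As in [3], decompose $\{t'<t\}$ into squares $I'\times I''$, where $I'$ and $I''$ are the left and right halves of a dyadic subinterval of $I$. Within one generation the intervals $I'$ are disjoint, and so are the intervals $I''$. By (4.8), each generation contributes $O(\langle j\rangle^2W(j))$ to the operator norm of $\lambda_j^{1/2}P\mathcal S_j$.

After $O(\langle j\rangle)$ generations, only pairs with $|t-t'|\le1/\lambda_j$ remain. The operator-valued kernel has norm $O(\lambda_jW(j))$, so these contribute $O(W(j))$. This proves (4.7).

#### 4.4.3 Summation over the scales

Let $\mathcal E=\|g(t_0)\|_V+\int_I\|F\|_V\,dt$. Duhamel's formula for (4.6), together with Lemma 4.1 and (4.7), gives
$$\lambda_j^{1/2}\|Pg_j\|_{L^2(I;L^2)}\lesssim\langle j\rangle V(j)\mathcal E+\varepsilon_jW(j)Y,$$
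$$\sup_I\|g_j\|\le C_0V(j)\mathcal E+O\big(\varepsilon_jW(j)Y\big).$$
Recall that $e^{-\beta j}V(j)=e^{-2\gamma|j|}$ and $W(j)\le e^{-\gamma|j|}V(j)$. By dominated convergence, $\sum_j\varepsilon_je^{-\gamma|j|}\to0$ as $|I|\to0$.

Multiplying the first inequality by $e^{-\beta j}$ and summing therefore gives $Y\lesssim\mathcal E$ for small $|I|$. After decreasing $|I|$ once more, the second gives $\sup_I\|g\|_V\le C_0\mathcal E$. ∎

## Appendix A. Classical estimates

**Lemma A.1.** *For $\Lambda\ge2$ and $|\nu|\le1$,*
$$\|\partial^\nu K^n*g\|_{L^\infty}\lesssim\log\Lambda\,\|g\|_{L^\infty}+\Lambda^{-1}\|g\|_{H^2},\qquad\|K^n*g\|_{L^\infty}\lesssim\log\Lambda\,\|g\|+\Lambda^{-1}\|g\|_{H^1}.$$

*Proof.* Let $\Delta_l$ be the Littlewood–Paley blocks. Since $K^n$ has order at most $-1$, Bernstein's inequality gives
$$\|\partial^\nu K^n*\Delta_lg\|_{L^\infty}\lesssim\min(\|g\|_{L^\infty},2^l\|\Delta_lg\|),\qquad\|K^n*\Delta_lg\|_{L^\infty}\lesssim\|\Delta_lg\|.$$
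Sum separately over $2^l\le\Lambda$ and $2^l>\Lambda$. ∎

**Lemma A.2.** *Let $\sigma$ be smooth and supported in $[-2,2]$, let $\mu\ge1$, and let $Q_\mu$ have symbol $\sigma(\xi/(\mu k))$. For bounded Lipschitz $q$ on the cylinder,*
$$\|[Q_\mu,q]\partial_\varphi g\|+\mu^{-1}\|[Q_\mu,q]\partial_\rho g\|\le C\big(\|\partial_\varphi q\|_{L^\infty}+\mu^{-1}\|\partial_\rho q\|_{L^\infty}\big)\|g\|,$$
*where $C$ depends only on finitely many derivatives of $\sigma$.*

*Proof.* Calderón's commutator theorem [2, 4] states that
$$\|[Q,q]\nabla g\|_{L^2(\mathbb R^2)}\le C\|\nabla q\|_{L^\infty}\|g\|_{L^2(\mathbb R^2)}$$
whenever the symbol of $Q$ is homogeneous of degree $0$ and smooth away from the origin. The constant depends on finitely many derivatives of the symbol on the unit circle.

Applying this in the variables $(\mu\rho,\varphi)$ gives the claim on $\mathbb R^2$. To pass to the cylinder, apply it to $\varepsilon^{1/2}\phi(\varepsilon\varphi)g$ with $\hat\phi\in C_c^\infty$, and let $\varepsilon\to0$. ∎
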